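\documentclass[a4paper,10pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hm}{\mathscr{H}^1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}

\title[Absence of loops: the endpoint argument]{Absence of loops for the Wasserstein-\texorpdfstring{$\Hm$}{H1} problem: the endpoint argument}
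\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Machado's theorem that minimizers of the Wasserstein-$\Hm$ problem are trees when the target measure is finitely atomic, has a bounded density, or is a mixture of the two. The proof compares a minimizer with an explicit competitor and uses neither blow-ups nor $\Gamma$-convergence. It applies for all $p\ge1$ and $d\ge2$, and it shows, for any target with finite $p$-moment, that the length measure of a loop in a minimizer must be absolutely continuous with respect to the target. The same competitor gives the existence of optimal networks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which connected network, carrying a uniform distribution of mass, best represents a given probability measure $\varrho_0$ on $\R^d$? Chambolle, Duval and Machado~\cite{CDM} formulated this question as the problem
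\begin{equation}\label{P}\tag{$P_\Lambda$}
\inf_{\Sigma}\ W_p^p(\varrho_0,\nu_\Sigma)+\Lambda\Hm(\Sigma),
\qquad
\nu_\Sigma\eqdef\frac{\Hm\mres\Sigma}{\Hm(\Sigma)}.
\end{equation}
Here $\Lambda>0$, $p\ge1$, $W_p$ is the Wasserstein distance, and $\Sigma$ ranges over the \emph{continua} (nonempty compact connected sets) of finite length.\footnote{Nothing changes if non-closed connected sets are allowed, since a connected set has the same length as its closure; see~\cite{PS13}.} We admit single points, with $\nu_{\{z\}}\eqdef\delta_z$. This convention is needed to state existence for all $\Lambda$, because minimizers collapse to a point when $\Lambda$ is large~\cite[Theorem~1.1]{CDM}. It does not change the infimum, a point being a limit of short segments. It plays no role when $\Lambda$ is small and $\varrho_0$ is not a Dirac mass, see Lemma~\ref{lem.direct}.

Since limits of uniform measures need not be uniform, one also studies the relaxed problem
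\begin{equation}\label{Pbar}\tag{$\overline P_\Lambda$}
\inf_{\nu\in\mathscr P_p(\R^d)}W_p^p(\varrho_0,\nu)+\Lambda\mathcal L(\nu),
\end{equation}
where $\mathscr P_p(\R^d)$ is the set of probability measures with finite $p$-moment. The \emph{length functional} is
\[
\mathcal L(\nu)\eqdef\min\{\alpha\ge0:\ \alpha\nu\ge\Hm\mres\supp\nu\}
\]
if $\supp\nu$ is connected and such an $\alpha$ exists, and $\mathcal L(\nu)\eqdef+\infty$ otherwise.

A \emph{loop} is a set homeomorphic to $\mathbb S^1$, and a \emph{tree} is a connected set containing no loop. Answering a question from~\cite{CDM}, Machado~\cite[Theorem~1.1]{M} proved that minimizers are trees in the following situations.
\begin{enumerate}
\item[\underline{Case 1:}] $\varrho_0$ is a finite convex combination of Dirac masses.
\item[\underline{Case 2:}] $\varrho_0$ has a bounded density with compact support.
\item[\underline{Case 3:}] $\varrho_0$ is a mixture of measures of these two kinds.
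\end{enumerate}
In Cases 1 and 3 his statement concerns the supports of solutions to~\eqref{Pbar}. In Case 2 it says that~\eqref{P} has solutions and that all of them are trees. In Cases 2 and 3 the pair $(d,p)=(2,1)$ is excluded.

The proof in~\cite{M}, the only one known to us, first shows that the mass sent to a loop travels to its nearest point on the network. It then concentrates this mass along a Wasserstein geodesic, blows up, proves that the localized problems $\Gamma$-converge, and improves on the minimizer of the limit problem. Cases 2 and 3 further require volume estimates for tubular neighborhoods. The argument also relies on the structure theorem~\cite[Theorem~6.4]{CDM}, which is proved by another blow-up.

\subsection{Contributions and the endpoint argument}

We prove the following theorem, which contains Machado's, without any of these steps. We take $d\ge2$, as there are no loops in $\R$.

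\begin{theorem}\label{thm.main}
Let $d\ge2$, $p\ge1$, $\Lambda>0$ and $\varrho_0\in\mathscr P_p(\R^d)$.
\begin{enumerate}
\item[(i)] If the support of a solution to~\eqref{Pbar} contains a loop $\Gamma$, then $\Hm\mres\Gamma\ll\varrho_0$. In particular, in Cases 1, 2 and 3 the support of every solution is a tree.
\item[(ii)] If $\varrho_0$ vanishes on all continua of finite length, as it does in Case 2, then~\eqref{P} has solutions, and each of them is a tree.
\end{enumerate}
\end{theorem}

The argument against a loop has three steps.
\begin{enumerate}
\item \textbf{\underline{Cut an arc}:} Remove from the loop an arc of length $h$, together with the nearby branches. This frees a mass of order $h$ (Lemma~\ref{lem.cut}).
\item \textbf{\underline{Send each particle to the better endpoint}:} An affine function on an interval is smallest at an endpoint. Along the arc, the transport cost of a given particle is affine up to $o(h)$. So the particle loses at most $o(h)$ by going to the better of the two endpoints, and the total loss is $o(h^2)$ (Lemma~\ref{lem.endpoint}).
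\item \textbf{\underline{Grow segments}:} Spread the mass collected at the endpoints over short segments pointing back to where it came from. The gain is at least a constant times the square of the mass, hence of order $h^2$ (Lemma~\ref{lem.segments}).
\end{enumerate}

The geometric ingredients have precedents. Opening a loop and spending the recovered length elsewhere is the strategy of Buttazzo and Stepanov~\cite{BS} for the planar average distance problem. Cutting where the loop is nearly straight and adding small segments goes back to the work of Paolini and Stepanov~\cite{PS04} on average and maximum distance minimizers in $\R^d$. See~\cite{OKK,O} for recent progress on the average distance problem. The competitor of Step~(3), with finitely many directions and lengths proportional to masses, is adapted from~\cite[Lemma~6.3]{CDM} and~\cite[Section~3.3]{M}, where it is applied to the blow-up limit. Lemma~\ref{lem.cut} is a variant of~\cite[Lemma~2.5]{M}.

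Our contribution is to combine Step~(2) with a form of Step~(3) that is an inequality for the original minimizer. Step~(2) does not require the mass to arrive orthogonally to the loop, so neither the projection property nor a limit problem is needed. Steps~(2) and~(3) also give a short proof of the existence statement in~(ii), which is due to~\cite{CDM}, so we do not use the structure theorem either.

\subsection{Structure of this manuscript}

Section~\ref{sec.prelim} lists the classical facts we use and carries out Step~(1). Section~\ref{sec.main} contains Steps~(2) and~(3) and the proof of Theorem~\ref{thm.main}. The standard existence proof for~\eqref{Pbar} is recalled in Appendix~\ref{app}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Measures and the Wasserstein distances}

Measures are nonnegative and Borel, and $B_r(z)$ is the open ball. For $\varrho,\nu\in\mathscr P_p(\R^d)$, the quantity $W_p^p(\varrho,\nu)$ is the minimum of $\int|x-y|^p\dd\gamma$ over all \emph{plans}, that is, measures $\gamma$ on $\R^d\times\R^d$ with marginals $\varrho$ and $\nu$. We always write $x$ for the first variable and $y$ for the second.

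We use the following density theorem~\cite[Theorem~2.56 and~(2.41)]{AFP}. If $\mu$ is a finite measure on $\R^d$ and $G$ is a Borel set with $\mu(G)=0$, then
\begin{equation}\label{eq.density}
\mu(B_r(z))=o(r)\quad\text{as }r\to0,\quad\text{for $\Hm$-a.e. }z\in G.
\end{equation}

\subsection{Continua and the length functional}

Recall that $1$-Lipschitz maps do not increase $\Hm$, and that Lipschitz curves are differentiable almost everywhere. Every continuum of finite length is the image of a compact interval under a $1$-Lipschitz map~\cite[Theorem~4.4]{AO}. In particular, it is path-connected.

Let $K$ be connected and $z\in K$. The map $|\cdot-z|$ sends $K$ onto an interval. Hence $\diam K\le\Hm(K)$, and $\Hm(K\cap B_r(z))>0$ for all $r>0$ unless $K=\{z\}$. By the first fact, $\supp\nu$ is a continuum of finite length whenever $\mathcal L(\nu)<\infty$. By the second, for a probability measure $\nu$ concentrated on a continuum $K$,
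\begin{equation}\label{eq.admissible}
\alpha\nu\ge\Hm\mres K\quad\Longrightarrow\quad\supp\nu=K\ \text{ and }\ \mathcal L(\nu)\le\alpha.
\end{equation}
In particular $\supp\nu_K=K$ and $\mathcal L(\nu_K)=\Hm(K)$ if $K$ has finite length.

\subsection{Loops and how to open them}

A loop $\Gamma$ of finite length $L$ has an arc-length parametrization, see~\cite[Section~3]{AO}. This is a $1$-Lipschitz homeomorphism $f$ from $\T\eqdef\R/L\mathbb Z$ onto $\Gamma$ that maps the Lebesgue measure to $\Hm\mres\Gamma$. We also regard $f$ as a periodic map on $\R$. For $0<h<L$ we consider the open arc
\[
J_{t,h}\eqdef f\big((t,t+h)\big)\subset B_h(f(t)).
\]

\begin{lemma}\label{lem.cut}
Let $\Gamma$ be a loop in a continuum $\Sigma$ of finite length. Let $a=f(t)$ and $0<h<L$, and suppose that $\Hm\big(B_{2h}(a)\cap\Sigma\setminus\Gamma\big)<h$. Then there is a continuum $K\subset\Sigma$ with
\[
\Gamma\setminus K=J_{t,h}\qquad\text{and}\qquad\Sigma\setminus K\subset B_{2h}(a).
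\]
\end{lemma}

\begin{proof}
The image of $B_{2h}(a)\cap\Sigma\setminus\Gamma$ under $|\cdot-a|$ has measure less than $h$, so it misses some $r\in(h,2h)$. Thus $\Sigma\cap\partial B_r(a)\subset\Gamma\setminus J_{t,h}$. The compact set
\[
K\eqdef(\Gamma\setminus J_{t,h})\cup(\Sigma\setminus B_r(a))
\]
has the two stated properties. Given $z\in\Sigma\setminus B_r(a)$, follow a path in $\Sigma$ from $z$ to $a$ until it first meets $\partial B_r(a)$. This joins $z$ within $K$ to the arc $\Gamma\setminus J_{t,h}$, so $K$ is connected.
\end{proof}

\section{Absence of loops}\label{sec.main}

Let $\nu_\star$ be a solution to~\eqref{Pbar} that is not a Dirac mass. Set $\Sigma\eqdef\supp\nu_\star$ and $\alpha\eqdef\mathcal L(\nu_\star)\in(0,\infty)$, and fix an optimal plan $\gamma$ from $\varrho_0$ to $\nu_\star$. For a nonempty finite set $A\subset\Sigma$, the extra cost of sending $x$ to $A$ instead of $y$ is
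\[
\Delta_A(x,y)\eqdef\dist(x,A)^p-|x-y|^p.
\]
By the mean value theorem, for $y\in\Sigma$ we have
\begin{equation}\label{eq.lip}
\Delta_A(x,y)\le w(x)\dist(y,A),
\qquad\text{where }
w(x)\eqdef p\Big(1+\max_{z\in\Sigma}|x-z|\Big)^{p-1}.
\end{equation}
Note that $w\ge1$ and $w\in L^1(\varrho_0)$.

\subsection{Sending mass to the endpoints}

Along a curve, the bound~\eqref{eq.lip} improves as soon as $A$ has a point on each side of $y$.

\begin{lemma}\label{lem.endpoint}
Let $f:\R\to\Sigma$ be $1$-Lipschitz. For $h>0$ define the continuous function
\[
D_h(x,s)\eqdef\frac1h\max_{t\in[s-h,s]}\Big(\Delta_{\{f(t),f(t+h)\}}\big(x,f(s)\big)\Big)^+.
\]
Then $0\le D_h(x,s)\le w(x)$. If $f$ is differentiable at $s$ and $x\ne f(s)$, then $D_h(x,s)\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
The bound follows from~\eqref{eq.lip}. Under the stated conditions, $\phi\eqdef|x-f(\cdot)|^p$ is differentiable at $s$. If $t\le s\le t+h$, one of the two points $\tau\in\{t,t+h\}$ satisfies $\phi'(s)(\tau-s)\le0$. For this point $\phi(\tau)-\phi(s)\le o(h)$, uniformly in $t$.
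\end{proof}

\subsection{Growing segments}

We now consider parts of the plan that can be withdrawn without increasing the length functional.

\begin{definition}
A measure $\eta\le\gamma$ is \emph{free over} a continuum $K\subset\Sigma$ if the second marginal of $\gamma-\eta$ is concentrated on $K$ and is at least $\alpha^{-1}\Hm\mres K$.
\end{definition}

Minimality of $\nu_\star$ enters Propositions~\ref{prop.loops} and~\ref{prop.uniform} only through the next inequality.

\begin{lemma}\label{lem.segments}
For every $\delta>0$ there is $c_\delta>0$, depending only on $\delta,\alpha,p,d$, with the following property. If $\eta$ is free over $K$ and $A\subset K$ is finite and nonempty, then
\begin{equation}\label{eq.key}
\frac{c_\delta}{\#A}\,\eta\big(\{\dist(x,A)\ge\delta\}\big)^2\le\int\Delta_A\dd\eta.
\end{equation}
\end{lemma}

\begin{proof}
Fix a finite set $E$ of unit vectors such that every unit vector is within distance $1/2$ of $E$, and put $\kappa\eqdef\min(\alpha,\delta)$. Let $\pi(x)$ be the point of $A$ nearest to $x$, with ties broken by a fixed ordering. Partition $\{x:\dist(x,A)\ge\delta\}$ into Borel sets $V_i$, indexed by $i=(a,e)\in A\times E$, so that
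\[
\pi(x)=a\quad\text{and}\quad\Big|\frac{x-a}{|x-a|}-e\Big|\le\frac12\qquad\text{for }x\in V_i.
\]
Let $x\in V_i$ and $0\le s\le\delta$, and write $x-a=Ru$ with $|u|=1$ and $R\ge\delta$. Then $|x-a-se|=|(R-s)u+s(u-e)|\le R-s/2$, and so
\begin{equation}\label{eq.gain}
|x-(a+se)|^p\le R^{p-1}\Big(R-\frac s2\Big)\le\dist(x,A)^p-\frac{\delta^{p-1}}2\,s.
\end{equation}

Let $\sigma$ be the first marginal of $\eta$. Put $m_i\eqdef\sigma(V_i)\le1$ and let $S_i\eqdef[a,a+\kappa m_ie]$, a segment of length at most $\delta$. We spread the mass of $V_i$ uniformly over $S_i$ and send the remaining mass to $A$:
\[
\eta'\eqdef\sum_{i:\,m_i>0}(\sigma\mres V_i)\otimes\nu_{S_i}
+(\mathrm{id},\pi)_\sharp\big(\sigma\mres\{\dist(\cdot,A)<\delta\}\big).
\]
The plan $\gamma-\eta+\eta'$ has first marginal $\varrho_0$. Its second marginal $\nu'$ is concentrated on the continuum $K'\eqdef K\cup\bigcup_iS_i$. Since $m_i\nu_{S_i}=\kappa^{-1}\Hm\mres S_i$ and $\kappa\le\alpha$,
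\[
\alpha\nu'\ge\Hm\mres K+\sum_i\Hm\mres S_i\ge\Hm\mres K'.
\]
Thus $\mathcal L(\nu')\le\alpha$ by~\eqref{eq.admissible}, and minimality gives $W_p(\varrho_0,\nu_\star)\le W_p(\varrho_0,\nu')$. As $\gamma$ is optimal, it follows that
\[
\int|x-y|^p\dd\eta\le\int|x-y|^p\dd\eta'
\le\int\dist(x,A)^p\dd\eta-\frac{\kappa\delta^{p-1}}4\sum_im_i^2,
\]
where the second inequality is~\eqref{eq.gain} averaged over $s\in[0,\kappa m_i]$. By the Cauchy--Schwarz inequality, $\sum_im_i^2\ge(\sum_im_i)^2/(\#A\,\#E)$. This gives~\eqref{eq.key} with $c_\delta=\kappa\delta^{p-1}/(4\,\#E)$.
\end{proof}

\subsection{Comparison on a loop}

We apply~\eqref{eq.key} with $A$ the two endpoints of a short arc.

\begin{proposition}\label{prop.loops}
If $\Gamma\subset\Sigma$ is a loop, then $\Hm\mres\Gamma\ll\varrho_0$.
\end{proposition}

\begin{proof}
Let $f:\T\to\Gamma$ be an arc-length parametrization. Suppose that some Borel set $G\subset\Gamma$ has $\varrho_0(G)=0$ and $\Hm(G)>0$. After removing an $\Hm$-null set from $G$, we may assume that $f$ is differentiable at every point of $f^{-1}(G)$ and, by the Lebesgue decomposition, that $\nu_\star\mres G\ll\Hm\mres\Gamma$.

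\emph{Choice of a point.} We have $\gamma(\R^d\times G)\ge\alpha^{-1}\Hm(G)>0$. Moreover $x\ne y$ for $\gamma$-a.e.\ $(x,y)\in\R^d\times G$, because $\varrho_0(G)=0$. Hence, for some $\delta>0$, the measure
\[
I\mapsto\gamma\big(\{y\in G\cap f(I),\ |x-y|\ge2\delta\}\big)
\]
on $\T$ is nonzero. It has a density $\theta\in L^1(\T)$ that vanishes outside $f^{-1}(G)$. The losses on $G$ and off $G$ will be controlled, respectively, by
\[
Q_h(t)\eqdef\frac1h\int_{\R^d\times(G\cap J_{t,h})}D_h\big(x,f^{-1}(y)\big)\dd\gamma
\qquad\text{and}\qquad
\mu(B)\eqdef\int_{\R^d\times(B\setminus G)}w(x)\dd\gamma.
\]
By Fubini's theorem, Lemma~\ref{lem.endpoint} and dominated convergence,
\[
\int_\T Q_h(t)\dd t=\int_{\R^d\times G}D_h\big(x,f^{-1}(y)\big)\dd\gamma\xrightarrow[h\to0]{}0.
\]
So $Q_h\to0$ almost everywhere along some sequence $h\to0$, to which we now restrict $h$. The finite measure $\mu$ vanishes on $G$, so~\eqref{eq.density} applies. We can therefore fix a Lebesgue point $t$ of $\theta$ such that, with $a\eqdef f(t)$,
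\begin{equation}\label{eq.point}
\theta(t)>0,\qquad Q_h(t)\to0,\qquad\mu(B_{2h}(a))=o(h).
\end{equation}

\emph{Comparison.} Since $w\ge1$, we have $\Hm(B_{2h}(a)\cap\Sigma\setminus\Gamma)\le\alpha\mu(B_{2h}(a))=o(h)$. For small $h\le\delta$, let $K$ be the continuum given by Lemma~\ref{lem.cut}. Then $\eta\eqdef\gamma\mres(\R^d\times(\Sigma\setminus K))$ is free over $K$, and $A\eqdef\{f(t),f(t+h)\}\subset K$.

If $y\in J_{t,h}$ and $|x-y|\ge2\delta$, then $\dist(x,A)\ge\delta$. Therefore
\[
\eta\big(\{\dist(x,A)\ge\delta\}\big)\ge\int_t^{t+h}\theta(s)\dd s.
\]
A point $y\in\Sigma\setminus K$ lies either in $G\cap J_{t,h}$, where $\Delta_A(x,y)\le hD_h(x,f^{-1}(y))$, or in $B_{2h}(a)\setminus G$, where $\Delta_A(x,y)\le2h\,w(x)$ by~\eqref{eq.lip}. Dividing~\eqref{eq.key} by $h^2$, we obtain
\[
\frac{c_\delta}2\left(\frac1h\int_t^{t+h}\theta(s)\dd s\right)^2\le Q_h(t)+\frac{2\mu(B_{2h}(a))}h.
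\]
By~\eqref{eq.point}, the left-hand side tends to $c_\delta\theta(t)^2/2>0$ and the right-hand side tends to $0$. This is a contradiction.
\end{proof}

\subsection{Uniformity and proof of the main theorem}

To pass from~\eqref{Pbar} to~\eqref{P}, we apply~\eqref{eq.key} to the mass in excess of the uniform density. This mass is free without any cutting.

\begin{proposition}\label{prop.uniform}
If $\varrho_0(\Sigma)=0$, then $\nu_\star=\nu_\Sigma$.
\end{proposition}

\begin{proof}
Write $\nu_\star-\alpha^{-1}\Hm\mres\Sigma=g\nu_\star$ with $g$ Borel and $0\le g\le1$. Fix $\delta\in(0,1)$ and set
\[
X\eqdef\{x:\ \delta\le\dist(x,\Sigma)\le1/\delta\},\qquad
M\eqdef\sup_Xw<\infty,\qquad
\eta\eqdef\mathbf 1_X(x)g(y)\gamma.
\]
The measure $\eta$ and all its restrictions are free over $\Sigma$. Let $\lambda$ be the second marginal of $\eta$.

Given a nonempty Borel set $S\subset\Sigma$, apply~\eqref{eq.key} to $\eta\mres(\R^d\times S)$, with $A$ a single point of $S$. By~\eqref{eq.lip} we get $c_\delta\lambda(S)^2\le M\lambda(S)\diam S$, so $\lambda(S)\le(M/c_\delta)\diam S$. By the definition of Hausdorff measure, $\lambda\ll\Hm$.

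Now take a $1$-Lipschitz map $f:\R\to\Sigma$ and $L>0$ with $f([0,L])=\Sigma$. The points where $f$ is not differentiable have an $\Hm$-null image. So for $\eta$-a.e.\ $(x,y)$ we have $x\ne y=f(s)$ for some $s\in[0,L]$ at which $f$ is differentiable. Let $A_n\eqdef\{f(jL/n):0\le j\le n\}$. For such a pair, $n\Delta_{A_n}^+(x,y)\le LD_{L/n}(x,s)$, which is at most $LM$ and tends to $0$ by Lemma~\ref{lem.endpoint}. By~\eqref{eq.key} and dominated convergence,
\[
c_\delta\,\eta(\R^d\times\R^d)^2\le(n+1)\int\Delta_{A_n}^+\dd\eta\xrightarrow[n\to\infty]{}0.
\]
Thus $\eta=0$ for every $\delta$. Since $\varrho_0(\Sigma)=0$, letting $\delta\to0$ gives $g\nu_\star=0$. Hence the probability measure $\nu_\star$ is a multiple of $\Hm\mres\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(i) A solution whose support contains a loop $\Gamma$ is not a Dirac mass, so the first assertion is Proposition~\ref{prop.loops}. As $\Gamma$ has finite length and $d\ge2$, it is Lebesgue-null. In Cases 1, 2 and 3, removing the atoms of $\varrho_0$ from $\Gamma$ would leave a $\varrho_0$-null set of positive length. So there is no loop in these cases.

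(ii) Since $\mathcal L(\nu_K)=\Hm(K)$, the energy of a continuum $K$ in~\eqref{P} equals the energy of $\nu_K$ in~\eqref{Pbar}. By Lemma~\ref{lem.direct}, problem~\eqref{Pbar} has a solution. It is of the form $\nu_\Sigma$, by convention if it is a Dirac mass and by Proposition~\ref{prop.uniform} otherwise. Hence $\Sigma$ solves~\eqref{P}, and the two problems have the same value. If $K$ is any solution to~\eqref{P}, then $\nu_K$ solves~\eqref{Pbar} and has support $K$. A loop in $K$ would be a $\varrho_0$-null set of positive length, which~(i) forbids.
\end{proof}

\appendix

\section{The direct method for the relaxed problem}\label{app}

The following facts are known from~\cite{CDM}. We include the proof to make clear that they need no blow-up.

\begin{lemma}\label{lem.direct}
Problem~\eqref{Pbar} has a solution. If $\varrho_0$ is not a Dirac mass and $\Lambda$ is small enough, then no solution is a Dirac mass.
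\end{lemma}

\begin{proof}
We use two classical theorems. By Blaschke's theorem~\cite[Theorem~6.1]{AFP}, a sequence of continua $\Sigma_n$ in a fixed ball has a subsequence converging in the Hausdorff distance to a compact set $K$, which is again a continuum. By Go\l\k{a}b's theorem in its local form (see~\cite{PS13} and~\cite[Section~2.2]{CDM}), every weak limit of the measures $\Hm\mres\Sigma_n$ along this subsequence is at least $\Hm\mres K$, provided the lengths are bounded.

Let $(\nu_n)$ be a minimizing sequence, with $\Sigma_n\eqdef\supp\nu_n$ and $\alpha_n\eqdef\mathcal L(\nu_n)$. The quantities $\diam\Sigma_n\le\Hm(\Sigma_n)\le\alpha_n$ and $W_p(\varrho_0,\nu_n)$ are bounded, so the sets $\Sigma_n$ lie in a fixed ball. Pass to a subsequence along which $\alpha_n\to\alpha$, $\Sigma_n\to K$, and both $\nu_n$ and $\Hm\mres\Sigma_n$ converge weakly. The limit $\nu$ of $\nu_n$ is a probability measure concentrated on $K$, and $\alpha\nu\ge\Hm\mres K$. Thus $\mathcal L(\nu)\le\alpha$ by~\eqref{eq.admissible}. Since $W_p$ is weakly lower semicontinuous, $\nu$ is a solution.

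If $\varrho_0$ is not a Dirac mass, then $b\eqdef\min_zW_p^p(\varrho_0,\delta_z)>0$. Choose a finitely supported probability measure $\nu'$ with $W_p^p(\varrho_0,\nu')<b$, and a polygonal line $K$ through its support. For small $\varepsilon>0$, the measure $\nu\eqdef(1-\varepsilon)\nu'+\varepsilon\nu_K$ satisfies $W_p^p(\varrho_0,\nu)<b$ and $\mathcal L(\nu)\le\Hm(K)/\varepsilon$. For small $\Lambda$ its energy is less than $b$, and hence less than that of any Dirac mass.
\end{proof}

\end{document}
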